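\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\H}{{\mathbb H}}
\def\bfb{{\bf b}}
\def\bfq{{\bf q}}
\def\boA{{\mathcal A}}
\def\boB{{\mathcal B}}
\def\boF{{\mathcal F}}
\def\boN{{\mathcal N}}
\def\boU{{\mathcal U}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\i{{\rm i}}
\def\cqfd{\hfill$\Box$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Desingularizing horosphere packings with spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Consider $n\geq 2$ distinct horospheres $S_1,\cdots,S_n$ in hyperbolic space $\H^3$, any two of which either do not meet or are tangent. When their union is connected, we call it a horosphere packing.

\medskip

A packing is a singular surface of constant mean curvature one (CMC-1). Pacard and Pimentel \cite{pacard} removed its singularities by a PDE gluing argument, which replaces each tangency point by a small catenoidal neck. Traizet \cite{traizet} later derived the following statement from Bryant's holomorphic representation \cite{bryant}. The purpose of this paper is to give a shorter proof of it.

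\begin{theorem}
\label{main-theorem}
Every packing with $n$ horospheres and $m$ tangency points is the limit, as $s\to 0$, of a smooth family $(M_s)_{0<s<\varepsilon}$ of complete, embedded CMC-1 surfaces in $\H^3$. Each $M_s$ has finite total curvature, genus $m-n+1$, and $n$ ends, all of catenoid-cousin type.
\end{theorem}

The convergence is in the local Hausdorff sense, and is smooth with multiplicity one away from the tangency points. As in \cite{traizet}, the ends have the same limit points as the horospheres, and we may prescribe the speed $\xi_i>0$ at which $S_i$ shrinks to make room for the necks.

\medskip

Two changes shorten the proof. The first concerns the holomorphic data. In \cite{traizet}, a Gauss map and a 1-form are built separately from the theory of differentials on degenerating Riemann surfaces, with an auxiliary sphere for each neck. An implicit function argument then matches the zeros of the 1-form with the poles of the Gauss map. We glue $n$ planes directly to one another by M\"obius maps, and write down a $\C^2$-valued spinor as a geometric series. There are no periods to prescribe and no zeros to place. The series also comes with an estimate which holds all the way into the necks, so the monodromy can be read off from one Picard iteration.

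The second change concerns embeddedness. The half-space coordinates of the surface satisfy three first order equations, \eqref{eq-coordinates} below. These control each sheet at once, from the necks out to infinity. They replace the theory of fuchsian systems at the ends and the separate study of transition regions.

\medskip

Section \ref{section-background} recalls Bryant's representation in spinor form. The spinor is constructed in Section \ref{section-data} and its monodromy problem is solved in Section \ref{section-monodromy}. Section \ref{section-embedded} describes the resulting surfaces. Apart from textbook facts, we use only Bryant's theorem and the shape of the ends of the catenoid cousins.

\subsection{Related works}
The overall plan is that of Traizet \cite{traizet}. We also take from that paper the scaling of the parameters, the reduction of the monodromy problem to two conditions per neck, the limit system that these conditions produce, and the blowup of the necks. The scale $\tau\log(1/\tau)$ already appears in \cite{pacard}. No lemma of either paper is used.

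\medskip

The global spinor form of Bryant's representation is due to Bobenko, Pavlyukevich and Springborn \cite{bobenko}; see Kusner and Schmitt \cite{kusner} for surfaces in $\R^3$. The description of horospheres by vectors of $\C^2$, with determinants measuring their distances, is developed by Mathews \cite{mathews}, following Penner \cite{penner}. Our series is a Poincar\'e series of weight $\frac12$, a classical device. Similar iterations on glued Riemann surfaces are used by Tuite and Zuevsky \cite{tuite} for spinors, and by Traizet \cite{crelle} and Hu and Norton \cite{hu} for 1-forms. General results on embedded ends, which we do not need, are due to Sa Earp and Toubiana \cite{toubiana} and to Collin, Hauswirth and Rosenberg \cite{collin}.

\section{Background material}
\label{section-background}
\subsection{Hyperbolic space}
We view $\H^3$ as the set of positive definite hermitian $2\times2$ matrices of determinant $1$. A matrix $H\in SL(2,\C)$ acts by the isometry $X\mapsto HXH^*$. The half-space coordinates $(x,h)\in\C\times(0,\infty)$, in which the metric is $(|dx|^2+dh^2)/h^2$, are given by
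$$X=\frac1h\begin{pmatrix}|x|^2+h^2&x\\ \bar x&1\end{pmatrix}.$$
Let $e_1,e_2$ be the standard basis of $\C^2$, and let
$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad U(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix}.$$
The matrix $U(z)$ acts as the translation $x\mapsto x+z$. To a non-zero vector $v=Pe_1+Qe_2$ we attach a nilpotent matrix and a function on $\H^3$:
$$N(v)=\begin{pmatrix}-PQ&P^2\\-Q^2&PQ\end{pmatrix},\qquad
h_v(X)=\frac{1}{v^*X^{-1}v}=\frac{h}{|P-Qx|^2+|Qh|^2}.$$
We have $N(v)w=\det(v,w)\,v$, so $N(Hv)=HN(v)H^{-1}$. Also $h_{Hv}(HXH^*)=h_v(X)$ and $h_{e_1}=h$, so $\{h_v=1\}$ is a horosphere. To work \emph{in the frame $H$} means to apply $H^{-1}$ to all vectors of $\C^2$ and all points of $\H^3$. We will use the identity
\begin{equation}
\label{eq-N}
N(e_1-\lambda e_2)=N(e_1)+\lambda\sigma+\lambda^2N(e_2).
\end{equation}

\subsection{Bryant representation}
\begin{theorem}[Bryant \cite{bryant}]
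If $F$ is a holomorphic immersion of a Riemann surface in $SL(2,\C)$ and $\det(F^{-1}dF)=0$, then $f=FF^*$ is a conformal CMC-1 immersion in $\H^3$.
\end{theorem}
Let $A$ be a matrix-valued 1-form on a Riemann surface which locally reads $N(\phi)\,dz$, where $\phi=Pe_1+Qe_2$ is holomorphic and never zero. The theorem applies to every local solution $F\in SL(2,\C)$ of $dF=AF$. Multiplying $F$ on the right by an element of $SU(2)$ does not change $f$.

\begin{lemma}
\label{lemma-coordinates}
The half-space coordinates of $f$ satisfy
\begin{equation}
\label{eq-coordinates}
\partial_z x=(P-Qx)^2,\qquad \partial_z\bar x=-(Qh)^2,\qquad \partial_z\log h=-Q(P-Qx).
\end{equation}
The density of total curvature in the coordinate $z$ is $4|\det(\phi,\phi')|^2\,h_\phi(f)^2$.
\end{lemma}
Proof: Since $F^*$ is antiholomorphic,
$$\partial_zf=N(\phi)f=\frac1h\begin{pmatrix}P\\Q\end{pmatrix}\begin{pmatrix}(P-Qx)\bar x-Qh^2,&P-Qx\end{pmatrix}.$$
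The entries $22$, $12$ and $21$ give the derivatives of $1/h$, $x/h$ and $\bar x/h$, whence \eqref{eq-coordinates}. It follows that the induced metric is $h_\phi(f)^{-2}|dz|^2=|\chi|^4|dz|^2$, where $\chi=F^{-1}\phi$. The density of total curvature is therefore $\Delta\log|\chi|^2=4|\det(\chi,\chi')|^2/|\chi|^4$. Finally $N(\phi)\phi=0$ gives $\chi'=F^{-1}\phi'$, so $\det(\chi,\chi')=\det(\phi,\phi')$.
\cqfd

\subsection{Catenoid cousins}
In a suitable frame, an end of an embedded catenoid cousin is a graph over an exterior domain of the $x$-plane, with
\begin{equation}
\label{eq-cousin}
h\sim c\,|x|^\mu\quad\mbox{ as $x\to\infty$},\qquad c>0,\quad 0<\mu<1.
\end{equation}
All such $c$ and $\mu$ occur (\cite{bryant}, Example 2; see also \cite{pacard}, Section 2.4). Any graph satisfying \eqref{eq-cousin} is thus asymptotic to a catenoid cousin for the hyperbolic distance. This is what we mean by an end of catenoid-cousin type.

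\section{The holomorphic data $(\Sigma,\phi)$}
\label{section-data}
\subsection{Notations}
Choose $H_i\in SL(2,\C)$ taking the plane $h=1$ to $S_i$, and set
$$v_i=H_ie_1,\qquad h_i=h_{v_i},\qquad d_{ij}=\det(v_i,v_j).$$
Thus $S_i=\{h_i=1\}$, and $h_i$ is the height $h$ in the frame $H_i$. If $d_{ij}\neq0$, let $H_{ij}\in SL(2,\C)$ have columns $v_i$ and $v_j/d_{ij}$. In the frame $H_{ij}$,
\begin{equation}
\label{eq-pair}
h_i=h,\qquad h_j=\frac{h}{|d_{ij}|^2(|x|^2+h^2)}.
\end{equation}
So $S_j$ is a sphere of diameter $|d_{ij}|^{-2}$ resting on the origin. Hence $|d_{ij}|\geq1$, with equality exactly when $S_i$ and $S_j$ are tangent, at the point $(0,1)$. The case $d_{ij}=0$ does not occur for $i\neq j$. Otherwise we would have, say, $v_j=\lambda v_i$ with $0<|\lambda|<1$, and a horosphere $S_k$ tangent to $S_i$ would give $0<|d_{jk}|<1$.

\medskip

Let $J_i$ be the set of indices $j$ such that $S_j$ is tangent to $S_i$. For $j\in J_i$, write $H_{ij}=H_iU(p^0_{ij})$. In the frame $H_i$, the tangency point is $(p_{ij}^0,1)$ and
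\begin{equation}
\label{eq-vj}
v_j=d_{ij}(p^0_{ij}e_1+e_2).
\end{equation}
In particular $|p^0_{ij}-p^0_{ik}|=|d_{jk}|\geq1$ for distinct $j,k\in J_i$. After a translation of the frame $H_i$, we may assume that the points $p^0_{ij}$, $j\in J_i$, are non-zero and have distinct arguments. Let $R=2+\max_{i,j}|p^0_{ij}|$.

\medskip

Fix positive numbers $\xi_1,\cdots,\xi_n$ and let $b^0_{ij}=\frac12(\xi_i+\xi_j)$. Our small parameter is $\tau>0$, and
$$s=2\tau\log(1/\tau),\qquad\mbox{ so that }\quad \tau/s\to0\quad\mbox{ and }\quad s^2=O(\tau).$$
Each tangent pair carries three complex unknowns $b_{ij}=b_{ji}$, $q_{ij}$ and $q_{ji}$. Their collection $(\bfb,\bfq)$ ranges over the polydisk $\boU\subset\C^{3m}$ defined by $|b_{ij}-b^0_{ij}|<\frac12b^0_{ij}$ and $|q_{ij}|<1$. We set
$$p_{ij}=p^0_{ij}+sq_{ij},\qquad t_{ij}=-\frac{\tau b_{ij}}{d_{ij}}=-t_{ji}.$$
Unless otherwise stated, the constants $C$ and those implied by $O(\cdot)$ depend only on the data fixed above. They do not depend on $\tau$, on $(\bfb,\bfq)$ or on the point considered.

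\subsection{The Riemann surface $\Sigma$}
Take $n$ copies of the plane. From the $i$-th copy remove the disks $|z-p_{ij}|\leq4|t_{ij}|^2$, $j\in J_i$, and call the result $\C_i$. Identify the annulus $|z-p_{ij}|<\frac14$ of $\C_i$ with the annulus $|z'-p_{ji}|<\frac14$ of $\C_j$ by
$$z'=g_{ij}(z)=p_{ji}+\frac{t_{ij}t_{ji}}{z-p_{ij}}.$$
This defines a Riemann surface $\Sigma$. It consists of $n$ punctured spheres joined by $m$ tubes along a connected graph, so it has genus $m-n+1$ and $n$ punctures.

We call $p_{ij}$ a \emph{node} and the circle $|z-p_{ij}|=|t_{ij}|$ a \emph{waist}. The waists cut $\Sigma$ into the $n$ \emph{sheets}
$$\Omega_i=\{z\in\C_i\,:\,|z-p_{ij}|\geq|t_{ij}|\mbox{ for all }j\in J_i\}.$$
For $z\in\Omega_i$, let $r=r(z)$ be the distance from $z$ to the nearest node of that sheet. Then $r\geq\tau/C$.

\subsection{The spinor $\phi$}
\begin{proposition}
\label{proposition-spinor}
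For small $\tau$, there are holomorphic maps $\phi_i:\C_i\cup\{\infty\}\to\C^2$, holomorphic in $(\bfb,\bfq)$ and smooth in $\tau$, such that
\begin{equation}
\label{eq-phi}
\phi_i(z)=v_i+\sum_{j\in J_i}\frac{t_{ij}}{z-p_{ij}}\big(v_j+O(\tau)\big).
\end{equation}
The forms $N(\phi_i)\,dz$ fit together into a nowhere vanishing 1-form $A$ on $\Sigma$.
\end{proposition}
Proof: We first solve for the regular part $\psi_{ij}$ of $\phi_i$ at $p_{ij}$, as a bounded holomorphic map on the disk $D_{ij}=D(p^0_{ij},\frac12)$:
$$\psi_{ij}(z)=v_i+\sum_{k\in J_i\setminus\{j\}}\frac{t_{ik}}{z-p_{ik}}\,\psi_{ki}(g_{ik}(z)).$$
In this sum $|z-p_{ik}|>\frac14$, so $g_{ik}(z)\in D_{ki}$. The sum is therefore a linear operator on the family $(\psi_{ij})$, of norm $O(\tau)$ for the sup norm. The Neumann series gives a solution $\psi_{ij}=v_i+O(\tau)$. Its terms, hence its sum, are holomorphic in $z$ and in the parameters $t_{k\ell}$, $p_{k\ell}$. Define
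$$\phi_i(z)=v_i+\sum_{j\in J_i}\frac{t_{ij}}{z-p_{ij}}\,\psi_{ji}(g_{ij}(z)).$$
This makes sense on $\C_i\cup\{\infty\}$ and satisfies \eqref{eq-phi}. On a gluing annulus, with $z'=g_{ij}(z)$, we have
$$\phi_i(z)=\psi_{ij}(z)+\frac{t_{ij}}{z-p_{ij}}\psi_{ji}(z'),\qquad
\phi_j(z')=\psi_{ji}(z')+\frac{t_{ji}}{z'-p_{ji}}\psi_{ij}(z).$$
Since $(z-p_{ij})(z'-p_{ji})=t_{ij}t_{ji}$, we get
$$\phi_i(z)=\frac{t_{ij}}{z-p_{ij}}\,\phi_j(z'),\qquad dz'=\Big(\frac{t_{ij}}{z-p_{ij}}\Big)^2dz.$$
As $N$ is quadratic, $N(\phi_i)\,dz=N(\phi_j)\,dz'$. Finally, if $z\in\Omega_i$ and $p_{ij}$ is the nearest node, \eqref{eq-phi} gives
\begin{equation}
\label{eq-phi-neck}
\phi_i(z)=e_1-\frac{\tau b_{ij}}{z-p_{ij}}\,e_2+O(\tau)\qquad\mbox{ in the frame $H_{ij}$},
\end{equation}
so $\phi_i(z)\neq0$.
\cqfd

\section{The monodromy problem}
\label{section-monodromy}
\subsection{Formulation of the problem}
Let $F_i$ be the multivalued solution of $dF=AF$ on $\Omega_i$ with
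$$F_i(0)=H_i\exp(s\xi_i\sigma/2).$$
This places the image of $0$ at distance $s\xi_i$ inside $S_i$.

The points $p_{ij}+t_{ij}\in\Omega_i$ and $p_{ji}+t_{ji}\in\Omega_j$ are one and the same point $w_{ij}$ of the waist. Let $\Gamma_{ij}$ be a path in $\Omega_i$ which goes straight from $0$ towards $p_{ij}$ until it meets the waist, and then follows the waist to $w_{ij}$. Since $|\arg b_{ij}|<\pi/6$, we can choose it continuously in the parameters, with an arc of at most two turns. Let $F_{ij}$ be the value of $F_i$ at the end of $\Gamma_{ij}$. Let $\Pi_{ij}$ be the value, after one positive turn around $p_{ij}$ along the waist, of the solution which equals $I$ at $w_{ij}$. These matrices are unchanged by homotopies of the paths in $\C_i$, and $p_{ij}+t_{ij}$ is holomorphic in $(\bfb,\bfq)$. Hence they are holomorphic in $(\bfb,\bfq)$ and smooth in $\tau$.

\begin{proposition}
\label{proposition-formulation}
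Assume that for all tangent pairs $i<j$,
\begin{equation}
\label{eq-monodromy}
F_{ij}^{-1}\Pi_{ij}F_{ij}\in SU(2)\qquad\mbox{ and }\qquad F_{ji}^{-1}F_{ij}\in SU(2).
\end{equation}
Then the maps $F_iF_i^*$ define a CMC-1 immersion $f:\Sigma\to\H^3$.
\end{proposition}
Proof: Since $\Pi_{ji}=\Pi_{ij}^{-1}$, \eqref{eq-monodromy} also holds for $i>j$. The waists, joined to $0$ by the paths $\Gamma_{ij}$, generate $\pi_1(\Omega_i,0)$. So by the first condition, $F_iF_i^*$ is single valued on $\Omega_i$. By the second, $F_i$ and $F_j$ differ near their common waist by a constant right factor in $SU(2)$.
\cqfd

\subsection{Expansion of $F_i$}
Call a path in $\Omega_i\cap\{|z|\leq R\}$ \emph{admissible} if it starts at $0$ and has at most $2n$ pieces, each a segment or an arc of at most two turns on a waist. The paths $\Gamma_{ij}$ are admissible. Every $z\in\Omega_i$ with $|z|\leq R$ is the end of an admissible path: follow the segment $[0,z]$, going around the waists that it meets.

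\begin{proposition}
\label{proposition-F}
At the end $z$ of an admissible path, with nearest node $p_{ij}$,
$$F_i(z)=H_iU(z)\Big(I+\big(\tfrac12s\xi_i+\tau b_{ij}\log r\big)\sigma+O(\tau)\Big).$$
\end{proposition}
Proof: Work in the frame $H_i$ and write $F_i=U(z)W$. Then $W'=BW$, where
$$B=N\big(U(-z)\phi_i\big)-N(e_1).$$
By \eqref{eq-vj}, $U(-z)v_k=d_{ik}\big(e_2-(z-p_{ik}+sq_{ik})e_1\big)$. So \eqref{eq-phi} gives, for $|z|\leq R$,
$$U(-z)\phi_i=e_1-\tau\theta e_2+O\Big(\tau+\frac{\tau s}{r}\Big),\qquad\mbox{ where }\quad\theta=\sum_{k\in J_i}\frac{b_{ik}}{z-p_{ik}}.$$
Now $\tau\theta=O(\tau/r)$ is bounded, and $\tau s/r\leq s^2+\tau^2/r^2$. Hence by \eqref{eq-N},
$$B=\tau\theta\sigma+O(\tau+\tau^2/r^2).$$
Since $r\geq\tau/C$, on each piece of the path we have $\int|dz|/r=O(\log(1/\tau))$ and $\int|dz|/r^2=O(1/\tau)$. The variation of each $\arg(z-p_{ik})$ is bounded. Therefore
$$\int\|B\|\,|dz|=O(s),\qquad\int B\,dz=\tau b_{ij}(\log r)\,\sigma+O(\tau).$$
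Picard's series gives $W(z)=\big(I+\int B\,dz+O(s^2)\big)W(0)$, and $s^2=O(\tau)$.
\cqfd

\subsection{Solution of the monodromy problem}
\begin{proposition}
\label{proposition-monodromy}
For small $\tau>0$, the system \eqref{eq-monodromy} has a solution $(\bfb,\bfq)$ which is smooth in $\tau$ and satisfies $\bfb-\bfb^0=O(\tau/s)$ and $\bfq=O(\tau/s)$.
\end{proposition}
Proof: Fix a tangent pair $i<j$, and write $b=b_{ij}$, $b^0=b^0_{ij}$, $d=d_{ij}$. At $w_{ij}$ we have $z=p^0_{ij}+sq_{ij}+O(\tau)$ and $\tau\log r=-s/2+O(\tau)$. So Proposition \ref{proposition-F} gives $F_{ij}=H_{ij}Y_{ij}$ with
$$Y_{ij}=I+s\Big(\frac{\xi_i-b}{2}\,\sigma+q_{ij}N(e_1)\Big)+O(\tau),$$
and the same holds with $i$ and $j$ exchanged.

The waist has length $O(\tau)$ and $\phi_i$ is bounded on it, so $\Pi_{ij}=I+\oint A+O(\tau^2)$. By \eqref{eq-phi-neck}, \eqref{eq-N} and the residue theorem,
$$H_{ij}^{-1}\Pi_{ij}H_{ij}=I+2\pi\i\tau b\,\sigma+O(\tau^2).$$
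Conjugating by $Y_{ij}$, we obtain
$$\boA:=\log\big(F_{ij}^{-1}\Pi_{ij}F_{ij}\big)=2\pi\i\tau b\begin{pmatrix}1&2sq_{ij}\\0&-1\end{pmatrix}+O(\tau^2).$$
Next, $T=H_{ij}^{-1}H_{ji}$ maps $e_1$ to $de_2$ and $e_2$ to $-e_1/d$, so $T\in SU(2)$. We have $T\sigma T^{-1}=-\sigma$ and $TN(e_1)T^{-1}=d^2N(e_2)$. Hence
$$\boB:=\log\big(TF_{ji}^{-1}F_{ij}\big)=\log\big(TY_{ji}^{-1}T^{-1}Y_{ij}\big)=s\begin{pmatrix}b^0-b&q_{ij}\\d^2q_{ji}&b-b^0\end{pmatrix}+O(\tau).$$
The matrices $\boA$ and $\boB$ are traceless, and \eqref{eq-monodromy} holds if they are skew-hermitian. This is the vanishing of
$$\Big(\frac{\Re\boA_{11}}{\tau},\;\frac{\boA_{12}+\overline{\boA_{21}}}{\tau s},\;\frac{\Re\boB_{11}}{s},\;\frac{\boB_{12}+\overline{\boB_{21}}}{s}\Big).$$
Collect these expressions for all pairs into a map $\boF_\tau:\boU\to(\R\times\C\times\R\times\C)^m$. Then $\boF_\tau=\boF_0+O(\tau/s)$, where $\boF_0$ has components
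$$\big(-2\pi\,\Im b,\;\;4\pi\i\,b\,q_{ij},\;\;b^0-\Re b,\;\;q_{ij}+\overline{d^2q_{ji}}\,\big).$$
The map $\boF_0$ vanishes at $(\bfb^0,0)$ and its differential there is invertible. The error terms in $\boA$ and $\boB$ are holomorphic in $(\bfb,\bfq)$. So by Cauchy's estimates, $\boF_\tau\to\boF_0$ in $C^1$ on compact subsets of $\boU$.

The implicit function theorem, with $\tau\geq0$ as a continuous parameter, now gives a unique zero of $\boF_\tau$ near $(\bfb^0,0)$, at which $d\boF_\tau$ is invertible. This zero is smooth in $\tau>0$ because $\boF_\tau$ is. It lies within $O(\tau/s)$ of $(\bfb^0,0)$ because $\boF_0=O(\tau/s)$ there.
\cqfd

\section{Embeddedness}
\label{section-embedded}
From now on, $(\bfb,\bfq)$ is given by Proposition \ref{proposition-monodromy} and $f:\Sigma\to\H^3$ by Proposition \ref{proposition-formulation}.

\subsection{Geometry of the sheets}
\begin{proposition}
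\label{proposition-sheets}
In the frame $H_i$, the coordinates of $f$ on $\Omega_i$ satisfy:
\begin{enumerate}
\item[(a)] $|x-z|\leq C\tau(1+|z|)$ and $|dx-dz|\leq C(\tau+\tau/r)\,|dz|$;
\item[(b)] $\log h=s\xi_i+2\tau b^0_{ij}\log r+O(\tau)$ for $|z|\leq R$, where $p_{ij}$ is the nearest node;
\item[(c)] $0<\log h\leq Cs+C\tau\log|z|$ for $|z|\geq R$.
\end{enumerate}
\end{proposition}
Proof: By \eqref{eq-phi} and \eqref{eq-vj}, the components of $\phi_i$ are
\begin{equation}
\label{eq-PQ}
P=1+O(\tau/r),\qquad Q=-\tau\sum_{j\in J_i}\frac{b_{ij}+O(\tau)}{z-p_{ij}}=O(\tau/r).
\end{equation}
Let first $|z|\leq R$. Since $(b_{ij}-b^0_{ij})\log r=O(1)$, we may replace $b_{ij}$ by the real number $b^0_{ij}$ in Proposition \ref{proposition-F}. This gives (b) and $x=z+O(\tau)$. In particular $x$ and $h$ are bounded, and the estimate of $dx$ follows from \eqref{eq-coordinates} and \eqref{eq-PQ}.

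For $\rho=|z|\geq R$ we have $r\geq\rho/C$. Follow a ray outwards from $\rho=R$, for as long as $|x|<2\rho$ and $h<2\rho$. There $P-Qx=1+O(\tau)$ and $Qh=O(\tau)$, so \eqref{eq-coordinates} gives $|dx-dz|\leq C\tau|dz|$ and
$$\rho\,\partial_\rho\log h=2\tau\sum_{j\in J_i}b^0_{ij}\,\Re\frac{z}{z-p_{ij}}+o(\tau).$$
Each real part exceeds $\frac12$ because $|p_{ij}|<\rho$, so the right-hand side lies in $(0,C\tau)$. At $\rho=R$ we have $x=z+O(\tau)$ and $\log h=s\xi_i+O(\tau)>0$. Integrating gives (a) and (c) on this part of the ray. For small $\tau$, these estimates keep $|x|$ and $h$ below $\frac32\rho$, so they hold on the whole ray.
\cqfd

\subsection{Geometry of the necks}
For a tangent pair $(i,j)$ and $L>1$, let $\boN^L_{ij}\subset\Sigma$ be the annulus $1/L\leq|u|\leq L$, where $u=(z-p_{ij})/(\tau b_{ij})$. It consists of the points of $\Omega_i$ within $L|t_{ij}|$ of $p_{ij}$, and of the points of $\Omega_j$ within $L|t_{ij}|$ of $p_{ji}$.

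\begin{lemma}
\label{lemma-neck}
For fixed $L$ and small enough $\tau$, $f$ is injective on $\boN^L_{ij}$.
\end{lemma}
Proof: Work in the frame $H_{ij}$ and let $\tau\to0$. By Proposition \ref{proposition-sheets}, applied to both sheets, $f$ converges on $\boN_{ij}^L$ to the tangency point $(0,1)$. By \eqref{eq-phi}, $(P,Q)\to(1,-1/u)$. So \eqref{eq-coordinates} gives, uniformly,
$$\frac{1}{\tau b^0_{ij}}\,\partial_u(x,\bar x,h)\to\Big(1,\,-\frac1{u^2},\,\frac1u\Big).$$
Up to a translation, $(x,h)/(\tau b^0_{ij})$ thus converges in $C^1$ to
$$u\mapsto(u+1/\bar u,\;2\log|u|).$$
This is a catenoid, so it embeds the compact annulus. Maps which are $C^1$-close to it do so too.
\cqfd

\subsection{Injectivity}
\begin{proposition}
For small $\tau$, $f$ is a proper embedding.
\end{proposition}
Proof: Properness follows from (a). Assume that $f(z_1)=f(z_2)$, where $z_1\in\Omega_i$ and $z_2\in\Omega_j$ are distinct points of $\Sigma$. We show that both points lie in one annulus $\boN^L_{ik}$, with $L$ independent of $\tau$. This contradicts Lemma \ref{lemma-neck}.

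\medskip

Suppose that $i=j$. By (a), there is a constant $L_0$ such that the set $\{r\geq L_0\tau\}$ lies in $\Omega_i$ and $|dx-dz|\leq\frac12|dz|$ on it. This set is a plane minus disjoint disks. Any two of its points are joined within it by a path of length at most $\frac\pi2$ times their distance: in the segment between them, replace each chord by the shorter arc. Since $\frac\pi4<1$, $x$ is injective on this set. So one of $z_1,z_2$ is within $L_0\tau$ of a node $p_{ik}$. By (a), the other one is within $O(\tau)$ of the same node.

\medskip

Suppose that $i\neq j$. By (b) and (c), the common image satisfies $\log h_i\geq-Cs$ and $\log h_j\geq-Cs$. On the other hand, \eqref{eq-pair} gives, in the frame $H_{ij}$,
$$\log h_i+\log h_j=-\log|d_{ij}|^2-\log\big(1+|x|^2/h^2\big)\leq0.$$
For small $\tau$ this forces $|d_{ij}|=1$, $\log h=O(s)$ and $x=O(\sqrt s)$. Thus $S_i$ and $S_j$ are tangent, and by (a), $z_1$ and $z_2$ are within $O(\sqrt s)$ of $p_{ij}$ and $p_{ji}$ respectively. Adding the estimates (b) at these two points, we get
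$$0\geq\log h_i+\log h_j=2\tau b^0_{ij}\log\frac{r(z_1)\,r(z_2)}{\tau^2}+O(\tau).$$
As $r\geq\tau/C$, both $r(z_1)$ and $r(z_2)$ are $O(\tau)$.
\cqfd

\subsection{Geometry of the ends}
Fix a small $\tau$, work in the frame $H_i$, and let $\rho=|z|\to\infty$ in $\Omega_i$. By (a) and the preceding proof, the end is a graph over an exterior domain of the $x$-plane. Since $\phi_i$ is holomorphic at infinity, \eqref{eq-PQ} gives
$$P=1+O(\rho^{-1}),\qquad Q=-\frac{\kappa}{z}+O(\rho^{-2}),\qquad\kappa=\tau\sum_{j\in J_i}b_{ij}+O(\tau^2).$$
By (c), $h=O(\rho^{1/2})$. By (a), $y=x/z$ is $1+O(\tau)$. Along rays, \eqref{eq-coordinates} becomes
$$\rho\,\partial_\rho y=(1+\kappa y)^2-y+O(\rho^{-1})=-(y-y_0)(1+O(\tau))+O(\rho^{-1}),$$
where $y_0=1+O(\tau)$ is the root of $(1+\kappa y_0)^2=y_0$ near $1$. Hence $\rho^{1/2}|y-y_0|$ is bounded. The third equation of \eqref{eq-coordinates} now reads
$$2z\,\partial_z\log h=\mu+O(\rho^{-1/2}),\qquad\mbox{ where }\quad\mu=2\kappa(1+\kappa y_0).$$
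The imaginary part of the left-hand side is minus the angular derivative of the single valued function $\log h$, so $\mu$ is real. Moreover $\mu=\tau\sum_{j\in J_i}(\xi_i+\xi_j)+o(\tau)$ lies in $(0,1)$. The gradient of $\log h-\mu\log\rho$ is $O(\rho^{-3/2})$, so this function has a limit at infinity. As $x\sim y_0z$, we obtain \eqref{eq-cousin}: the end is of catenoid-cousin type.

Finally, $\det(\phi_i,\phi_i')=O(\rho^{-2})$ and $h_{\phi_i}(f)\leq h/|P-Qx|^2=O(\rho^{1/2})$. By Lemma \ref{lemma-coordinates}, the density of total curvature is $O(\rho^{-3})$, which is integrable at infinity.

\subsection{Proof of Theorem \ref{main-theorem}}
The map $\tau\mapsto s$ is a diffeomorphism between small intervals $(0,\tau_0)$ and $(0,\varepsilon)$. Let $M_s=f(\Sigma)$. This is a properly embedded, hence complete, CMC-1 surface of genus $m-n+1$. We have just seen that its $n$ ends are of catenoid-cousin type and that its total curvature is finite. The gluing maps, and $f$ in each chart $\C_i$, depend smoothly on $\tau$, so the family $(M_s)$ is smooth.

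By Proposition \ref{proposition-sheets}, in the frame $H_i$ the map $f$ converges to $z\mapsto(z,1)$ uniformly on bounded subsets of $\Omega_i$, while $|x|\geq|z|/2$ for $|z|\geq R$. So $M_s$ converges to $S_1\cup\cdots\cup S_n$ in the local Hausdorff sense. Away from the nodes, $\phi_i\to v_i$ with all derivatives, so by \eqref{eq-coordinates} the convergence is smooth, with multiplicity one, away from the tangency points.
\cqfd

\end{document}
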